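\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tabularx}
\usepackage{booktabs}

\newtheorem{question}[theorem]{Question}
\Crefname{claim}{Claim}{Claims}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vbl}{vbl}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Tcal}{\mathcal{T}}

\title{Sensor Cover Schedules for Hypergraphs of Bounded Rank via Block Partitions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
In the sensor cover problem, every hyperedge $e$ of a hypergraph has a duration $d_e$ and can be switched on once, for $d_e$ consecutive units of time.
The goal is to keep all vertices covered for as long as possible.
An obvious upper bound is the load $L$, the least total duration of the hyperedges at a vertex.
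For hyperedges of size at most $R$ and equal durations, Bollob\'as, Pritchard, Rothvo\ss{} and Scott showed that time $\Omega(L/\log R)$ can be reached.
For arbitrary durations they obtained $\Omega(L/R)$ and left open whether the logarithmic bound still holds.

We prove that it does, and we determine the leading constant.
All vertices can be kept covered for time $L/(\log_2 R+O(\log\log R))$, and this is best possible up to the $O(\log\log R)$ term.
More precisely, time $T$ can be reached whenever $\prod_{e\ni v}(1+d_e/T)\geq R\,(\log R)^{O(1)}$ at every vertex $v$, and the schedule is found in expected polynomial time.
As an application, we obtain the asymptotically sharp threshold for scheduling points with respect to axis-aligned strips in $\Rbb^D$.
The proof cuts linear orders into consecutive blocks, as Planken and Ueckerdt did for strips, and combines this with a new variant of the local lemma.
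\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study how long a set of targets can be monitored by sensors that can be switched on only once.
An instance is a hypergraph $H=(V,E)$ without isolated vertices in which each hyperedge $e$ has a \emph{duration} $d_e>0$.
The vertices are the targets and the hyperedges are the sensors.
A \emph{schedule} gives each hyperedge a start time $s_e\in\Rbb$, and $e$ is then \emph{active} during $[s_e,s_e+d_e]$.
The schedule \emph{covers} $[0,T]$ if at every time $t\in[0,T]$ every vertex lies in an active hyperedge.
The \emph{coverage} $\cov(H)$ is the supremum of all $T$ for which such a schedule exists.
Computing it is the \emph{sensor cover problem} of Buchsbaum et al.~\cite{BEJVY07}.

Suppose that all durations are $1$.
Then $\cov(H)$ is the largest number of disjoint edge covers of $H$, that is, the largest number of colors in a polychromatic edge-coloring.
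Indeed, $k$ disjoint covers can run one after the other.
Conversely, if $[0,T]$ is covered and $T>k-1\geq 1$, then the hyperedges active at the times $0,\frac{T}{k-1},\frac{2T}{k-1},\ldots,T$ form $k$ disjoint covers.
So sensor cover is the weighted version of cover-decomposition.
The role of the minimum degree is taken by the \emph{load}
\[
    L(H)=\min_{v\in V}\sum_{e\ni v}d_e ,
\]
and clearly $\cov(H)\leq L(H)$.
We ask how far apart these two numbers can be in terms of the \emph{rank} of $H$, which is the largest size of a hyperedge.

\begin{definition}
    For an integer $R\geq2$, let $\rho(R)$ be the supremum of $L(H)/\cov(H)$ over all hypergraphs $H$ of rank at most $R$ and all choices of durations.
\end{definition}

For equal durations, Bollob\'as, Pritchard, Rothvo\ss{} and Scott~\cite{BPRS13} proved that the worst ratio is $\Theta(\log R)$.
For arbitrary durations they proved $\rho(R)=O(R)$ and left the following open.

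\begin{question}[Bollob\'as et al.~\cite{BPRS13}]
\label{que:main}
    Is $\rho(R)=O(\log R)$?
\end{question}

The difficulty is that the durations at one vertex may be spread over arbitrarily many scales.
Then no single scale carries enough load to be treated with the result for equal durations.
Moreover, neither the degrees nor the number of relevant points in time are bounded in terms of $R$, which prevents a direct use of the Lov\'asz local lemma.
We answer \cref{que:main} by showing that $\rho(R)=\log_2R\pm O(\log\log R)$.

\subsection{Related work}
\label{subsec:related-work}

We list the results that are closest to ours.

\begin{enumerate}[label=(\arabic*)]
    \itemsep0pt
    \item[] \underline{Equal durations, with minimum degree $\delta$:}
    \item Every multigraph has $\lfloor(3\delta+1)/4\rfloor$ disjoint edge covers~\cite{Gupta78}.
    \item Every hypergraph of rank $R$ has $\lfloor\delta/(\ln R+O(\ln\ln R))\rfloor$ disjoint edge covers.
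    This is asymptotically tight when $R\to\infty$ and $\delta/\ln R\to\infty$~\cite{BPRS13}.
    \label{known:equal}
    \item Under complexity assumptions, the number of disjoint edge covers cannot be approximated within a factor $(1-\varepsilon)\ln R$; see~\cite{FHKS02} and the discussion in~\cite{BPRS13}.
    \label{known:hardness}
    \item Points in $\Rbb^D$ can be $k$-colored so that every axis-aligned strip with $2k(\ln D+O(\ln\ln D))$ points contains all colors, and $\Omega(k\log D)$ points are needed~\cite{PU23}.
    This improved earlier bounds from~\cite{ACC11}.
    \label{known:strips}
    \item[] \underline{Arbitrary durations:}
    \item General instances of size $n$ admit an $O(\log n)$-approximation~\cite{BEJVY07}.
    \item There are constant-factor approximations when the sensors are intervals on a line, or translates of a convex polygon~\cite{GV09}.
    \item For rank $R$ we have $\rho(R)=O(R)$~\cite{BPRS13}.
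    We are not aware of any later improvement.
\end{enumerate}

Our starting point is the method of Planken and Ueckerdt~\cite{PU23} for~\ref{known:strips}.
They cut each of the $D$ coordinate orders into blocks of equally many consecutive points.
The blocks form a uniform hypergraph whose degree does not depend on the number of points.
A shallow hitting set or a polychromatic coloring of the blocks then serves all long intervals of all orders at once.

We apply this idea to different orders: at each vertex we sort the incident hyperedges by duration.
Consecutive blocks again give bounded dependencies, and they also remove the weights, because the differences of durations within the blocks telescope.
In place of a shallow hitting set we obtain a \emph{reserve} of hyperedges, which takes a small but not too small share of every list.

We also use several ideas from elsewhere.
Distributing hyperedges evenly before applying the local lemma is the strategy behind~\ref{known:equal}.
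Our local lemma is proved with the witness trees of Moser and Tardos~\cite{MT10}.
Acting on a randomly chosen part of a violated constraint is an idea of Harris and Srinivasan~\cite{HS19}.
The rounding in \cref{lem:rounding} is the one of Shmoys and Tardos~\cite{ST93}, and our lower bound adapts a construction of Erd\H{o}s~\cite{Erdos64}.

\subsection{Our results}
\label{subsec:our-results}

\begin{description}
    \itemsep4pt
    \item[\cref{sec:local-lemma,sec:blocks}.]
    We provide the tools.
    These are a local lemma that forbids some events and keeps the others thinly spread (\cref{lem:local}), and two consequences of block partitions (\cref{lem:balanced,lem:rounding}).

    \item[\cref{sec:rank}.]
    In rank $R$, the interval $[0,T]$ can be covered whenever $\prod_{e\ni v}(1+d_e/T)\geq R\,(\log R)^{O(1)}$ for all $v$, see \cref{thm:main}.
    This threshold is tight up to the polylogarithmic factor, see \cref{thm:lower}.
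    It follows that $\rho(R)=\log_2R\pm O(\log\log R)$, improving the $O(R)$-bound of~\cite{BPRS13}.
    It also gives a randomized $(1+o(1))\log_2R$-approximation for sensor cover, which by~\ref{known:hardness} is within a factor of about $1.44$ of the best possible ratio.

    \item[\cref{sec:strips}.]
    Points in $\Rbb^D$ with arbitrary durations can be scheduled so that every axis-aligned strip of total duration $(\log_2D+O(\log\log D))\,T$ contains an active point throughout $[0,T]$.
    The leading term is optimal, see \cref{thm:strips}.
\end{description}

\subparagraph{Notation.}
Hypergraphs are finite and may have parallel hyperedges.
For a set $F$ of hyperedges we write $d(F)=\sum_{e\in F}d_e$.
Given $R\geq2$, we let $\lambda=\lambda(R)$ be the least power of two with
\[
    \lambda\geq\max\{2^{14},\,4\ln R\}.
\]
Thus $\lambda=O(\log R)$ and $R\leq\exp(\lambda/4)$.
We make no attempt to optimize constants or powers of $\lambda$.

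\section{A Local Lemma with Random Inspections}
\label{sec:local-lemma}

Consider finitely many independent random variables and a finite family of events $(A_i)_{i\in\Ical}$.
Each $A_i$ is determined by a set $\vbl(i)$ of variables, has probability at most $p$, and comes with a \emph{rate} $a_i\in(0,1]$.
In addition there is a finite set of \emph{clients}.
Each client $v$ has a probability distribution $\pi_v$ with finite support $C(v)$, and each $e\in C(v)$ names a \emph{group} $K_e\subseteq\Ical$.
Fix a real $\mu>0$.
Given values of the variables, we call $e$ \emph{heavy} if
\[
    \sum_{i\in K_e\,:\,A_i\text{ occurs}}a_i\geq\mu ,
\]
and \emph{light} otherwise.
A client $v$ is \emph{overloaded} if the heavy elements of $C(v)$ have total $\pi_v$-probability at least $1/2$.

We describe the dependencies by \emph{labels}, each of which has a weight and uses some \emph{resources}.
The resources are the variables, the elements of $\Ical$, and the clients.
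\begin{itemize}
    \item Each $i\in\Ical$ is a label of weight $q(i)=p\,a_i$.
    It uses $i$ and the variables in $\vbl(i)$.
    \item Each pair $(v,e)$ with $e\in C(v)$ is a label of weight $q(v,e)=2\exp(-\mu)\,\pi_v(e)$.
    It uses $v$ and the elements of $K_e$.
\end{itemize}
Two labels are \emph{adjacent} if they use a common resource.
In particular, each label is adjacent to itself.
Note that a label $(v,e)$ uses no variables, although it depends on the variables whether $e$ is heavy.
This is what will give us the sharp constant.

\begin{lemma}
\label{lem:local}
    Suppose that for every label, the labels adjacent to it have total weight at most $1/3$.
    Then there are values of the variables such that no $A_i$ with $a_i=1$ occurs and no client is overloaded.
    The algorithm below finds such values in an expected number of rounds that is polynomial in the number of labels.
\end{lemma}
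\begin{proof}
    The algorithm samples all variables, declares all $i\in\Ical$ \emph{unmarked}, and starts an empty \emph{log}.
    In each round it performs the first of the following steps that applies.
    \begin{enumerate}[label=(\alph*)]
        \item If $A_i$ occurs for some unmarked $i$, take the first such $i$ and toss a coin that shows heads with probability $a_i$.
        On heads, resample the variables in $\vbl(i)$ and append $i$ to the log.
        On tails, mark $i$.
        \item If some client is overloaded, take the first such client $v$ and draw $e$ from $\pi_v$ conditioned on being heavy.
        Unmark all elements of $K_e$ and append $(v,e)$ to the log.
        \item Stop.
    \end{enumerate}
    An index $i$ with $a_i=1$ is never marked.
    So when the algorithm stops, the values are as required.
    There are at most $|\Ical|$ consecutive rounds without a new log entry, and hence it suffices to bound the expected length of the log.

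    A resource is in \emph{epoch} $n$ while exactly $n$ entries of the log use it.
    Each $i\in\Ical$ is unmarked at the start of each of its epochs, and there is at most one toss for $i$ per epoch.
    Indeed, heads ends the epoch, while tails leaves $i$ marked until the epoch ends.
    Likewise, there is at most one draw for a client $v$ in each epoch of $v$.
    We take the values of the variables from a table of independent samples, with one sample for each variable and each of its epochs.

    As in~\cite{MT10}, every log entry has a \emph{witness tree}.
    Its root carries the label of this entry.
    We go through the earlier entries from last to first.
    If an entry is adjacent to the label of some node, we attach it as a child of a deepest such node, and otherwise we skip it.
    Of two nodes with adjacent labels, the earlier one is strictly deeper.
    In particular, siblings have distinct labels.
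    If a node $z$ uses a resource $r$, then all earlier entries that use $r$ are in the tree.
    So the entry of $z$ ends epoch $n(z,r)$ of $r$, where $n(z,r)$ is the number of nodes that are deeper than $z$ and use $r$.
    Applying this to the root shows that distinct entries have distinct witness trees.

    \begin{claim}
    \label{claim:tree}
        A fixed tree $\Tcal$ appears as a witness tree with probability at most the product of the weights of the labels of its nodes.
    \end{claim}
    \begin{claimproof}
        We may assume that nodes of $\Tcal$ with adjacent labels have different depths.
        Then distinct nodes $z$ that use the same resource $r$ have distinct numbers $n(z,r)$, and these numbers are determined by $\Tcal$.

        Suppose that $\Tcal$ appears.
        Then for each node $z$ with a label $i\in\Ical$, the event $A_i$ occurs on the samples for the epochs $n(z,x)$ of the variables $x\in\vbl(i)$.
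        Different nodes refer to disjoint sets of samples.
        So the table passes all these tests with probability at most $p^N$, where $N$ is the number of such nodes.

        Now fix the table.
        We follow the algorithm and maintain a number $Z$, which is initially $1$.
        For each node $z$ of $\Tcal$ we update $Z$ as follows.
        \begin{itemize}
            \item Let $z$ have label $i$.
            At the toss for $i$ in epoch $n(z,i)$, multiply $Z$ by $1/a_i$ on heads and by $0$ on tails.
            \item Let $z$ have label $(v,e)$.
            For each $i\in K_e$, at the toss for $i$ in epoch $n(z,i)$, multiply $Z$ by $1/(1-a_i)$ on tails and by $0$ on heads.
            At the draw for $v$ in epoch $n(z,v)$, multiply $Z$ by $1/(2\pi_v(e))$ if $e$ is drawn and by $0$ otherwise.
        \end{itemize}
        Tosses and draws that never take place cause no update.
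        Each toss or draw causes at most one update, and there are finitely many updates in total.
        Given the past, each factor has expectation at most $1$.
        For a draw this holds because we condition on an event of probability at least $1/2$.
        Hence the final value of $Z$ has expectation at most $1$.

        If $\Tcal$ appears, then each node with label $i$ contributes the factor $1/a_i$.
        Consider a node $z$ with label $(v,e)$.
        For $i\in K_e$, epoch $n(z,i)$ was ended by this entry, so a toss in this epoch can only have shown tails.
        When the entry was made, step~(a) did not apply.
        So every $i\in K_e$ for which $A_i$ occurred was marked, and a toss for $i$ did take place in this epoch.
        Since $e$ was heavy and $1/(1-a_i)\geq\exp(a_i)$, the node $z$ contributes at least $\exp(\mu)/(2\pi_v(e))=1/q(v,e)$.
        By Markov's inequality, given the table, $\Tcal$ appears with probability at most $\prod a_i\prod q(v,e)$, where the products run over the nodes of the two kinds.
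        Multiplying by $p^N$ proves the claim.
    \end{claimproof}

    Consider the trees of height at most $h$ with root label $\alpha$ in which siblings have distinct labels, each adjacent to the label of their parent.
    Let $w_h(\alpha)$ be the sum, over these trees, of the products in \cref{claim:tree}.
    We have $w_0(\alpha)=q(\alpha)$, and by induction
    \[
        w_{h+1}(\alpha)
        \leq q(\alpha)\prod_{\beta\text{ adjacent to }\alpha}\bigl(1+w_h(\beta)\bigr)
        \leq q(\alpha)\prod_{\beta\text{ adjacent to }\alpha}\exp\bigl(3q(\beta)\bigr)
        \leq 3q(\alpha).
    \]
    Thus the expected length of the log is at most $\sum_\alpha3q(\alpha)$, which is at most the number of labels.
\end{proof}

With no clients and all rates equal to $1$, \cref{lem:local} is the usual algorithmic local lemma.
In that case the condition holds if every event shares variables with at most $1/(3p)$ events, itself included.

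\section{Block Partitions}
\label{sec:blocks}

Our first lemma carries the block partition of~\cite{PU23} over to lists that are sorted by duration.
The additive error does not depend on the lengths of the lists.

\begin{lemma}
\label{lem:balanced}
    Consider a finite set of items with durations in $(0,d_{\max}]$ and a family of subsets, called lists, such that each item lies in at most $R$ lists.
    For every integer $j\geq1$ there is a coloring of the items with $2^j$ colors such that for every list $F$ and every color $c$, the set $F^c$ of items in $F$ with color $c$ satisfies
    \[
        \bigl|\,d(F^c)-2^{-j}d(F)\,\bigr|\leq\frac{2^{-j}d(F)}{\lambda}+2\lambda^3j\,d_{\max}.
    \]
    It can be found in expected time polynomial in the input size and $2^j$.
\end{lemma}
\begin{proof}
    Let $K=\lambda^3j$ and $m=2^jK$.
    Pad each list with new items of duration $0$, lying in this list only, until its size is a multiple of $m$.
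    Sort each list by non-increasing duration and cut it into blocks of $m$ consecutive items.

    Color the items independently and uniformly.
    Call a block bad if some color appears in it fewer than $(1-1/\lambda)K$ or more than $(1+1/\lambda)K$ times.
    By the Chernoff bound, a block is bad with probability at most $p=2\cdot2^j\exp(-\lambda j/3)$.
    Each block meets at most $mR$ blocks, itself included.
    Using $R\leq\exp(\lambda/4)$ and $\lambda\geq2^{14}$, we get
    \[
        3p\,mR\leq6\cdot4^j\lambda^3j\exp(-\lambda j/12)\leq1 .
    \]
    So \cref{lem:local} gives a coloring without bad blocks.

    Let $B$ be a block, and let $b^+$ and $b^-$ be the largest and the smallest duration in $B$.
    Then $2^{-j}d(B)$ lies between $Kb^-$ and $Kb^+$, while $d(B^c)$ lies between $(1-1/\lambda)Kb^-$ and $(1+1/\lambda)Kb^+$.
    Therefore
    \[
        \bigl|\,d(B^c)-2^{-j}d(B)\,\bigr|\leq 2^{-j}d(B)/\lambda+2K(b^+-b^-).
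    \]
    The blocks of a list are consecutive in the sorted order, so their differences $b^+-b^-$ add up to at most $d_{\max}$.
    Summing over the blocks of $F$ finishes the proof.
\end{proof}

Blocks also allow us to round a fractional assignment of hyperedges to vertices.
The following is known~\cite{ST93,BD05}, and we include the short proof.

\begin{lemma}
\label{lem:rounding}
    Let $y_{e,v}\geq0$ and $g_v>0$ be numbers such that $\sum_vy_{e,v}\leq1$ for each $e$, and $d_e\leq g_v$ whenever $y_{e,v}>0$.
    Then one can find in polynomial time pairwise disjoint sets $P(v)\subseteq\{e\mid y_{e,v}>0\}$ with $d(P(v))\geq\sum_ey_{e,v}d_e-g_v$ for all $v$.
\end{lemma}
\begin{proof}
    For each $v$, lay out segments of lengths $y_{e,v}$ one after another on $[0,Y_v)$, where $Y_v=\sum_ey_{e,v}$, in order of non-increasing $d_e$.
    Let $f_v(x)$ be the duration belonging to the segment that contains $x$, and let $f_v(x)=0$ for $x\geq Y_v$.
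    The blocks of $v$ are the intervals $[n-1,n)$ for $n=1,\ldots,\lfloor Y_v\rfloor$.
    Join such a block to $e$ if it overlaps the segment of $e$ in positive length.

    Each block has length $1$, and the segments of each $e$ have total length at most $1$.
    By Hall's theorem there is a matching that covers all blocks of all $v$.
    Let $P(v)$ consist of the hyperedges matched to the blocks of $v$.
    The one matched to $[n-1,n)$ has duration at least $f_v(x)$ for all $x\geq n$.
    Hence $d(P(v))\geq\int_1^\infty f_v\geq\sum_ey_{e,v}d_e-g_v$.
\end{proof}

\section{Schedules for Hypergraphs of Bounded Rank}
\label{sec:rank}

\subsection{Upper Bounds}

If the start time of a hyperedge $e$ is uniform in $[-d_e,T]$, then $e$ misses a given moment of $[0,T]$ with probability $1/(1+d_e/T)$.
This explains the product in our main theorem.

\begin{theorem}
\label{thm:main}
    Let $H=(V,E)$ be a hypergraph of rank at most $R$ with durations, and let $T>0$.
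    Suppose that every vertex $v$ lies in a hyperedge of duration at least $T$ or satisfies
    \[
        \prod_{e\ni v}\Bigl(1+\frac{d_e}{T}\Bigr)\geq R\lambda^{14}.
    \]
    Then some schedule covers $[0,T]$.
    For rational input, it can be found in expected polynomial time.
\end{theorem}
\begin{proof}
    The proof has four steps.
    We first set aside a small reserve of hyperedges.
    Next we confine every other hyperedge to a time window, which limits the dependencies.
    Then we choose start times within the windows by \cref{lem:local}.
    This may leave gaps, but the gaps will be spread so thinly that in the last step the reserve can fill them.

    We scale time so that $T=1$.
    We start all hyperedges of duration at least $1$ at time $0$ and delete them together with their vertices.
    We also discard all hyperedges of duration less than $1/|E|$, which reduces the product at any vertex by a factor of at most $3$.
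    For each remaining vertex $v$, fix an inclusion-minimal set $E(v)$ of remaining hyperedges containing $v$ such that
    \begin{equation}
    \label{eq:product}
        \prod_{e\in E(v)}(1+d_e)\geq R\lambda^{14}/3 .
    \end{equation}
    By minimality this product is at most $R\lambda^{14}$.
    Since $2^x\leq1+x$ for $x\in[0,1]$, we obtain
    \begin{equation}
    \label{eq:load}
        d(E(v))\leq\log_2(R\lambda^{14})\leq\lambda .
    \end{equation}

    \proofsubparagraph{Step 1: The reserve.}
    Let $\tau=\lambda^{-5}$, and call a hyperedge \emph{short} if its duration is at most $\tau$.
    A vertex $v$ is \emph{fine} if the short hyperedges in $E(v)$ have total duration more than $1$, and \emph{coarse} otherwise.
    We define a set $S(v)\subseteq E(v)$ of short hyperedges and a number $g_v\leq\tau$.
    \begin{itemize}
        \item If $v$ is fine, we put the hyperedges of $E(v)$ into $S(v)$ in order of non-decreasing duration until $d(S(v))>1$.
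        We let $g_v$ be the largest duration in $S(v)$.
        \item If $v$ is coarse, then $S(v)$ consists of all short hyperedges in $E(v)$, and $g_v=\tau$.
    \end{itemize}
    In both cases $d(S(v))\leq2$, and all hyperedges in $E(v)\setminus S(v)$ have duration at least $g_v$.

    Apply \cref{lem:balanced} to the short hyperedges, with $2^j=\lambda$ colors.
    Each vertex $v$ contributes two lists, namely $S(v)$ and the set of short hyperedges in $E(v)\setminus S(v)$.
    These are disjoint, so every hyperedge lies in at most $R$ lists.
    The additive error is $2\lambda^3\tau\log_2\lambda\leq1/(4\lambda)$.
    We call the hyperedges of the first color \emph{reserved}.
    For a fine vertex $v$, let $C(v)$ be the set of reserved hyperedges in $S(v)$.
    As $1<d(S(v))\leq2$, we have
    \begin{equation}
    \label{eq:reserve}
        \frac1{2\lambda}\leq d(C(v))\leq\frac3\lambda .
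    \end{equation}
    For every vertex $v$, let $M(v)$ be the set of unreserved hyperedges in $E(v)\setminus S(v)$.
    By~\eqref{eq:load}, the reserved hyperedges in $E(v)\setminus S(v)$ have total duration at most $2$.
    Hence $d(E(v)\setminus M(v))\leq4$, and~\eqref{eq:product} gives
    \begin{equation}
    \label{eq:main-edges}
        \sum_{e\in M(v)}\ln(1+d_e)\geq\ln(R\lambda^{14}/3)-4 .
    \end{equation}

    \proofsubparagraph{Step 2: Windows.}
    An unreserved hyperedge $e$ has \emph{level} $0$ if $d_e>\tau$, and level $j\geq1$ if $4^{-j}\tau<d_e\leq4^{1-j}\tau$.
    Let $M_j(v)$ be the set of hyperedges of level $j$ in $M(v)$.
    Each hyperedge $e$ of level $j$ receives as its \emph{window} $W_e$ one of the $2^j$ dyadic subintervals of $[0,1]$ of length $2^{-j}$.
    We write $\ell_e=2^{-j}$ and note that $d_e\leq\ell_e$.

    For $j=0$ there is no choice.
    For $j\geq1$ we use \cref{lem:balanced} with the lists $M_j(v)$ and with the $2^j$ intervals as colors.
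    Let $M_j(v,W)$ be the set of hyperedges in $M_j(v)$ with window $W$.
    Then for all $j\geq0$, all $v$ and all dyadic intervals $W\subseteq[0,1]$ of length $2^{-j}$,
    \begin{equation}
    \label{eq:windows}
        \bigl|\,2^jd(M_j(v,W))-d(M_j(v))\,\bigr|\leq\frac{d(M_j(v))}\lambda+\eta_j,
        \qquad\text{where }\eta_j=\frac{8j\,2^{-j}}{\lambda^2}.
    \end{equation}
    The errors are summable over all levels, as $\sum_j\eta_j=16/\lambda^2\leq1$.

    \proofsubparagraph{Step 3: Start times.}
    For each vertex $v$, let $h_v$ be the power of two with $g_v/(2\lambda)<h_v\leq g_v/\lambda$.
    A \emph{cell} of $v$ is a pair $i=(v,I)$, where $I\subseteq[0,1]$ is a closed dyadic interval of length $h_v$.
    Let $M(i)$ be the set of all $e\in M(v)$ with $I\subseteq W_e$.
    Every $e\in M(v)$ satisfies $h_v\leq d_e/\lambda\leq\ell_e$.
    So whenever $M_j(v)\neq\emptyset$, exactly one dyadic interval $W$ of length $2^{-j}$ contains $I$, and the hyperedges of level $j$ in $M(i)$ are those in $M_j(v,W)$.

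    Our random variables are the start times of the unreserved hyperedges.
    They are independent, and if $W_e=[w,w+\ell_e]$, then $s_e$ is uniform in $[w-d_e,w+\ell_e]$.
    For a cell $i=(v,I)$, let $A_i$ be the event that no hyperedge of $M(i)$ is active during all of $I$.
    If $A_i$ occurs, we call $i$ a \emph{gap}.
    We set $\vbl(i)=\{s_e\mid e\in M(i)\}$.

    \begin{claim}
    \label{claim:probability}
        Every cell $i$ is a gap with probability at most $p=1/(R\lambda^{13})$.
    \end{claim}
    \begin{claimproof}
        Let $i=(v,I)$.
        A hyperedge $e\in M(i)$ is active during all of $I$ with probability $(d_e-h_v)/(\ell_e+d_e)$.
        Thus $\Pr(A_i)=\exp(-\sum_{e\in M(i)}x_e)$, where
        \[
            x_e=\ln\frac{\ell_e+d_e}{\ell_e+h_v}\geq\ln\Bigl(1+\frac{d_e}{\ell_e}\Bigr)-\frac{d_e}{\lambda\ell_e}.
        \]
        On level $0$ this reads $x_e\geq\ln(1+d_e)-d_e/\lambda$, and all of $M_0(v)$ belongs to $M(i)$.
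        On a level $j\geq1$ we have $d_e/\ell_e\leq2\tau\leq1/\lambda$, so $\ln(1+x)\geq x-x^2$ gives $x_e\geq(1-2/\lambda)2^jd_e$.
        By~\eqref{eq:windows}, level $j$ contributes at least
        \[
            (1-3/\lambda)\,d(M_j(v))-\eta_j\geq\sum_{e\in M_j(v)}\ln(1+d_e)-\frac{3d(M_j(v))}\lambda-\eta_j .
        \]
        Summing over all levels and using~\eqref{eq:load} and~\eqref{eq:main-edges}, we get $\sum_ex_e\geq\ln(R\lambda^{14}/3)-8$.
        The claim follows since $3\exp(8)<2^{14}\leq\lambda$.
    \end{claimproof}

    \begin{claim}
    \label{claim:window-lengths}
        Every cell $i$ satisfies $\sum_{e\in M(i)}\ell_e\leq3\lambda^6$.
    \end{claim}
    \begin{claimproof}
        A hyperedge of level $j\geq0$ has $d_e>4^{-j}\tau$, that is, $\ell_e<2^jd_e/\tau$.
        By~\eqref{eq:windows} and~\eqref{eq:load}, the sum is at most $(2\lambda+1)/\tau\leq3\lambda^6$.
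    \end{claimproof}

    We now specify the remaining data for \cref{lem:local}.
    The index set $\Ical$ is the set of all cells, and each cell $i$ of $v$ has rate $a_i=g_v/\tau$.
    So the cells of coarse vertices have rate $1$.
    As $a_i<2\lambda^6h_v$, the cells of one vertex that lie in a time interval of length $\ell$ have total rate at most $2\lambda^6\ell$.

    The clients are the fine vertices $v$.
    For $e\in C(v)$ we set $\pi_v(e)=d_e/d(C(v))$, which is at most $2\lambda d_e$ by~\eqref{eq:reserve}.
    The group $K_e$ consists of all cells of all fine vertices $u$ with $e\in C(u)$.
    Finally, $\mu=\lambda$.

    \begin{claim}
    \label{claim:condition}
        The assumption of \cref{lem:local} holds.
    \end{claim}
    \begin{claimproof}
        Fix a fine vertex $u$.
        Each $e\in C(u)$ appears in at most $R$ labels $(v,e)$.
        By~\eqref{eq:reserve}, the labels $(v,e)$ with $e\in C(u)$ therefore have total weight at most
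        \begin{equation}
        \label{eq:pairs}
            2\exp(-\lambda)\cdot R\cdot2\lambda\,d(C(u))\leq12R\exp(-\lambda).
        \end{equation}

        Consider a cell $i$ of a vertex $u$.
        By \cref{claim:probability} the set $M(i)$ is not empty.
        So for every cell $(u',I')$ adjacent to $i$, including $i$ itself, there is an $e\in M(i)$ with $u'\in e$ and $I'\subseteq W_e$.
        By \cref{claim:window-lengths}, these cells have total weight at most
        \[
            p\sum_{e\in M(i)}R\cdot2\lambda^6\ell_e\leq6pR\lambda^{12}=6/\lambda .
        \]
        A label $(v,e)$ is adjacent to $i$ only if $u$ is fine and $e\in C(u)$, and these labels are bounded by~\eqref{eq:pairs}.

        Now consider a label $(v,e)$.
        The adjacent cells are those in $K_e$, and their total weight is at most $pR\cdot2\lambda^6\leq2/\lambda$.
        If a label $(v',e')$ is adjacent to $(v,e)$, then $e,e'\in C(u)$ for some fine vertex $u\in e$; in the case $v'=v$ take $u=v$.
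        By~\eqref{eq:pairs}, these labels have total weight at most $12R^2\exp(-\lambda)$.

        In both cases the sum is at most $6/\lambda+12\exp(-\lambda/2)<1/3$.
    \end{claimproof}

    We fix start times for the unreserved hyperedges as given by \cref{lem:local}.
    Then no coarse vertex has a gap, and no fine vertex is overloaded.

    \proofsubparagraph{Step 4: Filling the gaps.}
    Let $N_v$ be the number of gaps of the fine vertex $v$.
    A light hyperedge $e$ satisfies
    \[
        \sum_{u\,:\,e\in C(u)}N_ug_u<\mu\tau=\lambda^{-4}.
    \]
    We put $y_{e,u}=\lambda^4N_ug_u$ if $e$ is light and $e\in C(u)$, and $y_{e,u}=0$ otherwise.
    Then $\sum_uy_{e,u}\leq1$ for every $e$.
    As $v$ is not overloaded, the light hyperedges in $C(v)$ have total duration at least $d(C(v))/2\geq1/(4\lambda)$.
    Thus
    \[
        \sum_ey_{e,v}d_e\geq\lambda^3N_vg_v/4\geq3N_vg_v .
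    \]
    All hyperedges in $C(v)$ have duration at most $g_v$.
    So \cref{lem:rounding} gives pairwise disjoint sets $P(v)\subseteq C(v)$ with $d(P(v))\geq2N_vg_v$ whenever $N_v\geq1$.

    The hyperedges in $P(v)$ are reserved and hence still unscheduled.
    For each gap $(v,I)$ in turn, we run unused hyperedges of $P(v)$ back to back from the left end of $I$ until $I$ is covered.
    This consumes a total duration of less than $h_v+g_v\leq2g_v$ per gap, so $P(v)$ suffices.
    Now every cell of every vertex is covered.
    Giving the remaining hyperedges arbitrary start times, we obtain a schedule that covers $[0,1]$.

    It remains to check the running time.
    All durations that we kept are at least $1/|E|$.
    So the number of windows on each occurring level and the number of cells are polynomial.
    Of each $s_e$ it only matters during which cells $e$ is active.
    This splits the range of $s_e$ into polynomially many intervals with rational endpoints, and it suffices to sample one of them.
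    The bound on the running time now follows from \cref{lem:local,lem:balanced,lem:rounding}.
\end{proof}

\Cref{thm:main} gives two bounds in terms of the load.
The first answers \cref{que:main}.
The second is stronger when all durations are small compared to the coverage.

\begin{corollary}
\label{cor:load}
    Every hypergraph $H$ of rank at most $R$ with largest duration $d_{\max}$ satisfies
    \[
        \cov(H)\geq\frac{L(H)}{\log_2R+14\log_2\lambda}
        \qquad\text{and}\qquad
        \cov(H)\geq\frac{L(H)}{\ln R+14\ln\lambda}-\frac{d_{\max}}2 .
    \]
    In particular, $\rho(R)\leq\log_2R+O(\log\log R)$.
\end{corollary}
\begin{proof}
    Let $T$ be the first lower bound.
    If all hyperedges at $v$ have duration less than $T$, then $\prod_{e\ni v}(1+d_e/T)\geq2^{L(H)/T}=R\lambda^{14}$, so \cref{thm:main} applies.

    Let $T$ be the second lower bound, which we may assume to be positive.
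    From $\ln(1+x)\geq2x/(2+x)$ we get $\sum_{e\ni v}\ln(1+d_e/T)\geq L(H)/(T+d_{\max}/2)=\ln(R\lambda^{14})$, and again \cref{thm:main} applies.
\end{proof}

\begin{remark}
    With unit durations and minimum degree at least $k\ln(R\lambda^{14})$, the second bound gives $\cov(H)\geq k-1/2$, and hence $k$ disjoint edge covers.
    So \cref{thm:main} contains the existence statement in~\ref{known:equal} as a special case.
\end{remark}

\subsection{Lower Bounds}

Unit durations already show that \cref{thm:main} is nearly tight.
For $k=1$, the following is the dual of the hypergraph without a proper $2$-coloring found by Erd\H{o}s~\cite{Erdos64}.

\begin{theorem}
\label{thm:lower}
    For all integers $k,\delta\geq1$ there is a $\delta$-regular hypergraph $H$ with unit durations and $\cov(H)\leq k$ whose number of vertices, and hence whose rank, is at most
    \[
        N=\bigl\lceil2\delta^2\,(1+\ln(k+1))\,(1+1/k)^\delta\bigr\rceil .
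    \]
\end{theorem}
\begin{proof}
    Take $(k+1)\delta^2$ hyperedges and $N$ vertices.
    Independently for each vertex, choose uniformly at random a set of $\delta$ hyperedges that contain it.
    A fixed set $F$ of $\delta^2$ hyperedges misses a given vertex with probability
    \[
        \prod_{n=0}^{\delta-1}\frac{k\delta^2-n}{(k+1)\delta^2-n}
        \geq\Bigl(\frac k{k+1}\Bigr)^{\delta}\Bigl(1-\sum_{n=0}^{\delta-1}\frac n{k\delta^2}\Bigr)
        \geq\frac12\Bigl(\frac k{k+1}\Bigr)^{\delta}.
    \]
    So $F$ is an edge cover with probability less than $\exp(-\delta^2(1+\ln(k+1)))$.
    There are at most $\exp(\delta^2(1+\ln(k+1)))$ sets $F$.
    Hence for some outcome every edge cover has more than $\delta^2$ hyperedges.
    Then there are no $k+1$ disjoint edge covers, and thus $\cov(H)\leq k$.
\end{proof}

Fix $k$, put $R=N$, and let $T$ decrease to $k$.
Then $[0,T]$ cannot be covered, while the product in \cref{thm:main} tends to $(1+1/k)^\delta=\Omega_k(R/\log^2R)$.
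So the threshold $R\lambda^{14}$ is optimal up to a polylogarithmic factor.

\begin{corollary}
\label{cor:rho}
    For every $R\geq2$ we have
    \[
        \log_2R-2\log_2\log_2R-3\leq\rho(R)\leq\log_2R+14\log_2\lambda(R).
    \]
\end{corollary}
\begin{proof}
    The upper bound is \cref{cor:load}.
    For the lower bound, let $\delta=\lfloor\log_2R-2\log_2\log_2R-2\rfloor$.
    We may assume that $\delta\geq1$.
    \Cref{thm:lower} with $k=1$ gives a hypergraph with load $\delta$, coverage at most $1$, and $N\leq4\delta^22^\delta\leq R$ vertices.
\end{proof}

\section{Schedules for Axis-Aligned Strips}
\label{sec:strips}

We return to the setting of~\cite{PU23}, now with durations.
An \emph{axis-aligned strip} is a set of the form $\{x\in\Rbb^D\mid a\leq x_n\leq b\}$ with $1\leq n\leq D$.
The sensors are finitely many points in $\Rbb^D$, and a strip is monitored while it contains an active point.
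One point may lie in arbitrarily many strips, but blocks reduce the problem to bounded rank.

\begin{theorem}
\label{thm:strips}
    For $D\geq3$ there is a number $\beta(D)=\log_2D+O(\log\log D)$ with the following property.
    For every finite point set in $\Rbb^D$ with durations and every $T>0$, there is a schedule in which every axis-aligned strip whose points have total duration at least $\beta(D)\,T$ is monitored throughout $[0,T]$.
    No number smaller than $\log_2D-2\log_2\log_2D-3$ has this property.
\end{theorem}
\begin{proof}
    Let $b$ be the least integer with $b-2\geq\log_2(Db)+14\log_2\lambda(Db)$ and $b\geq3$.
    Then $b=\log_2D+O(\log\log D)$, and we set $\beta(D)=b+1$.
    Let $T=1$.
    Points of duration at least $1$ start at time $0$ and serve all strips that contain them, so we remove these points.

    For each axis, sort the remaining points by their coordinate and represent them by consecutive segments on $[0,\infty)$, starting at $0$.
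    A point $z$ gets a segment of length $\log_2(1+d_z)$, which lies in $[d_z,1)$.
    For each integer $s$ such that $[s,s+b]$ lies in the union of the segments, form the block of all points whose segments lie inside $[s,s+b]$.
    These segments have total length at least $b-2$, so each block $B$ satisfies $\prod_{z\in B}(1+d_z)\geq2^{b-2}\geq Db\,\lambda(Db)^{14}$.

    Each point lies in at most $b$ blocks per axis.
    We apply \cref{thm:main} with $R=Db$, taking the blocks as vertices and the points as hyperedges.
    In the resulting schedule every block contains an active point at every time in $[0,1]$.
    Now consider a strip with no removed point and total duration at least $b+1$.
    On its axis, the segments of its points form an interval of length at least $b+1$.
    This interval contains $[s,s+b]$ for some integer $s$, and so the strip contains a block.

    For the lower bound, take the hypergraph from the proof of \cref{cor:rho} with $R=D$.
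    It has at most $D$ vertices.
    Use one point of duration $1$ for each hyperedge and one axis for each vertex $v$, and on this axis place the $\delta$ hyperedges containing $v$ first.
    Then every vertex corresponds to a strip of total duration $\delta$, and these strips cannot all be monitored throughout $[0,T]$ for any $T>1$.
    So no number smaller than $\delta$ has the stated property.
\end{proof}

\begin{remark}
    The proof serves every strip with $\sum_z\log_2(1+d_z/T)\geq\beta(D)$.
    For unit durations and $T=k-1/2$ with $k\geq2$, each point contributes at least $1/(k\ln2)$ to this sum.
    Hence $k(\ln D+O(\ln\ln D))$ points per strip suffice for a polychromatic $k$-coloring.
    This is asymptotically half the bound in~\ref{known:strips}, and the gain comes from letting the blocks overlap.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have shown that arbitrary durations are asymptotically no worse than equal ones for hypergraphs of bounded rank: the largest ratio between load and coverage is $(1+o(1))\log_2R$ in both cases.
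\Cref{tab:summary} compares our bounds with the earlier ones.

\begin{table}[htb]
    \renewcommand{\arraystretch}{1.3}
    \begin{tabularx}{\textwidth}{XXX}
        \toprule
        quantity & previously known & this paper \\
        \midrule
        load over coverage in rank $R$ & $\Omega(\log R)$ and $O(R)$ \hfill \cite{BPRS13} & $\log_2R\pm O(\log\log R)$ \newline {\small(\cref{cor:rho})} \\
        approximation ratio for sensor cover & $O(\log n)$ \cite{BEJVY07}, $O(R)$ \cite{BPRS13} & $(1+o(1))\log_2R$ \newline {\small(\cref{thm:main}, \cref{cor:load})} \\
        threshold for strips in $\Rbb^D$ & $\Theta(\log D)$ for equal durations \hfill \cite{PU23} & $\log_2D\pm O(\log\log D)$ \newline {\small(\cref{thm:strips})} \\
        \bottomrule
    \end{tabularx}
    \caption{Bounds for sensor cover with arbitrary durations, unless stated otherwise.}
    \label{tab:summary}
\end{table}

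Three questions remain.
First, our upper and lower bounds on $\rho(R)$ differ in the term of order $\log\log R$.
Second, the best approximation ratio lies between $(1-o(1))\ln R$ and $(1+o(1))\log_2R$, and by \cref{cor:rho} an algorithm with a better leading constant cannot be analyzed against the load alone.
Third, for paths in trees with equal durations the coverage is linear in the load~\cite{BPRS13}.
These hypergraphs have unbounded rank, and our method does not decide whether the same holds for arbitrary durations.

\begin{thebibliography}{99}

\bibitem{ACC11}
G.~Aloupis, J.~Cardinal, S.~Collette, S.~Imahori, M.~Korman, S.~Langerman, O.~Schwartz, S.~Smorodinsky, and P.~Taslakian.
Colorful strips.
\emph{Graphs and Combinatorics}, 27(3):327--339, 2011.

\bibitem{BD05}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods.
\emph{ACM SIGecom Exchanges}, 5(3):11--18, 2005.

\bibitem{BPRS13}
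B.~Bollob\'as, D.~Pritchard, T.~Rothvo\ss, and A.~Scott.
Cover-decomposition and polychromatic numbers.
\emph{SIAM Journal on Discrete Mathematics}, 27(1):240--256, 2013. arXiv:1009.6144.

\bibitem{BEJVY07}
A.~L. Buchsbaum, A.~Efrat, S.~Jain, S.~Venkatasubramanian, and K.~Yi.
Restricted strip covering and the sensor cover problem.
In \emph{Proceedings of SODA}, 2007.

\bibitem{Erdos64}
P.~Erd\H{o}s.
On a combinatorial problem. II.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 15:445--447, 1964.

\bibitem{FHKS02}
U.~Feige, M.~M. Halld\'orsson, G.~Kortsarz, and A.~Srinivasan.
Approximating the domatic number.
\emph{SIAM Journal on Computing}, 32(1):172--195, 2002.

\bibitem{GV09}
M.~Gibson and K.~Varadarajan.
Decomposing coverings and the planar sensor cover problem.
In \emph{Proceedings of FOCS}, 2009.

\bibitem{Gupta78}
R.~P. Gupta.
On the chromatic index and the cover index of a multigraph.
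In \emph{Theory and Applications of Graphs}, Lecture Notes in Mathematics 642. Springer, 1978.

\bibitem{HS19}
D.~G. Harris and A.~Srinivasan.
The Moser--Tardos framework with partial resampling.
\emph{Journal of the ACM}, 66(5), 2019.

\bibitem{MT10}
R.~A. Moser and G.~Tardos.
A constructive proof of the general Lov\'asz local lemma.
\emph{Journal of the ACM}, 57(2), 2010.

\bibitem{PU23}
T.~Planken and T.~Ueckerdt.
Polychromatic colorings of geometric hypergraphs via shallow hitting sets.
arXiv:2310.19982, 2023.

\bibitem{ST93}
D.~B. Shmoys and \'E.~Tardos.
An approximation algorithm for the generalized assignment problem.
\emph{Mathematical Programming}, 62:461--474, 1993.

\end{thebibliography}

\end{document}
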